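\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pos}{Pos}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
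\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Positive functionals and Nelson's phenomenon for Wightman fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Wightman theory on two-dimensional Minkowski space, with a unique vacuum, in which each smeared hermitian field and all its powers are essentially self-adjoint, while the spectral projections of two spacelike separated fields fail to commute. The same construction gives a Wightman theory which is affiliated with continuum many mutually incompatible local nets on its own Hilbert space. The algebraic input is that, for a generic positive functional on $\R[x,y]$, all powers of both multiplication operators are essentially self-adjoint.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two classical ways to express locality in quantum field theory. In the framework of Wightman \cite{SW}, unbounded field operators commute on a common invariant domain if their test functions have spacelike separated supports. In the framework of Haag, Kastler and Araki, von Neumann algebras attached to spacelike separated regions commute. The obvious passage from the first to the second has two steps. One shows that the smeared hermitian fields are essentially self-adjoint, and then that their closures \emph{commute strongly} at spacelike separation, i.e.\ have commuting spectral projections.

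For abstract operators the second step can fail, by a famous example of E.\ Nelson \cite{Ne}. Field operators are far from arbitrary, however. They are covariant under a positive energy representation of the Poincar\'e group, and they generate their domain from a unique vacuum. It is an old question whether this structure rules out Nelson's phenomenon. The known positive results use additional hypotheses. H.-J.\ Borchers and W.\ Zimmermann \cite{BZ} assumed that the vacuum is an analytic vector, and W.\ Driessler and J.\ Fr\"ohlich \cite{DF} assumed energy bounds. Further criteria are given in \cite{BW,Bu,DSW}, and Borchers and J.\ Yngvason \cite{BY90,BY92} characterized the existence of a local net by a strengthened positivity condition. A companion question is whether the net, if it exists, is determined by the fields. Driessler, S.\ Summers and E.\ Wichmann \cite{DSW} proved a uniqueness theorem under generalized energy bounds. As far as we know, no theory with a unique vacuum has shown that an additional hypothesis is needed for either question. In this note we construct such theories.

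\begin{definition*}
A \emph{Wightman theory} consists of a Hilbert space, a strongly continuous unitary representation of the connected Poincar\'e group, a unit vector $\Omega$, and finitely many operator-valued tempered distributions, the \emph{fields}, such that:
\begin{enumerate}
\item the energy-momentum spectrum lies in the closed forward cone, $\Omega$ is invariant, and every translation invariant vector is a multiple of $\Omega$,
\item the space $D$ of all polynomials in the smeared fields applied to $\Omega$ is dense,
\item the fields are hermitian and transform as scalars, and
\item any two smeared fields commute on $D$ if their test functions have spacelike separated supports.
\end{enumerate}
\end{definition*}

A \emph{local net} is an isotonous, Poincar\'e covariant family of von Neumann algebras $\fA(O)$, indexed by open regions, such that algebras of spacelike separated regions commute and $\Omega$ is cyclic for their union. Our main result is the following (Theorem \ref{nelson}):

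\begin{theorem*}
On two-dimensional Minkowski space there is a Wightman theory with four fields such that
\begin{enumerate}
\item for each field $\phi$, each real Schwartz function $f$ and each $n\geq1$, the operator $\phi(f)^n$ is essentially self-adjoint on $D$, and
\item for two of the fields, $\phi_x$ and $\phi_y$, the closures of $\phi_x(f)$ and $\phi_y(g)$ do not commute strongly, whenever $f,g\in C_c^\infty(\R^2)$ are nonnegative, nonzero and have spacelike separated supports.
\end{enumerate}
\end{theorem*}

Uniqueness fails as well. Theorem \ref{nonunique} gives a Wightman theory with three fields which is affiliated with continuum many local nets on its own Hilbert space, no two of which lie in a common local net. Both examples are built from exponentials of the massless field in two dimensions. We do not decide the two questions for a single hermitian field, for theories with a mass gap, or in higher dimensions.

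The proof has three parts. In Nelson's example one is free to choose the domain, whereas $D$ is generated by one vector. So we first need a \emph{cyclic} version of that example, and we know of no reference for one. Theorem \ref{generic} shows that it is in fact generic among the positive functionals on $\R[x,y]$ which are not moment functionals. The existence of non-moment functionals is due to \cite{BCJ,Sch}. Viewed as constant fields, they give theories with a degenerate vacuum; compare \cite{BY75}. To obtain a unique vacuum we couple them, in the second part, to vertex operators with a continuum of charges and apply second quantization. The resulting states are infinitely divisible in the sense of G.\ Hegerfeldt \cite{He}, and we use K.-H.\ Rehren's argument \cite{Re} for the boundedness of vertex operators. The third part, Theorem \ref{density}, shows that $D$ is large enough to inherit essential self-adjointness.

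\section{Preliminaries}

Inner products are linear in the second variable, and all Hilbert spaces are separable.

\subsection{Positive functionals}

Let $\cP=\R[x,y]$, and let $\cP_n$ be the subspace of polynomials of degree at most $n$. A linear functional $L$ on $\cP$ is \emph{positive} if $L(p^2)\geq0$ for all $p$, and \emph{faithful} if $L(p^2)>0$ for $p\neq0$. With the topology of pointwise convergence, the set $\Pos$ of positive functionals is a closed subset of a countable power of $\R$, hence a Baire space. For faithful $L$ we denote by $H_L$ the completion of $\C[x,y]$ for the inner product $L(\bar pq)$. Multiplication by a real polynomial is a symmetric operator on $\C[x,y]\subset H_L$.

We will repeatedly correct a functional by large terms of higher order, as in \cite{BCJ,Sch}.

\begin{lemma}\label{lex}
Let $E_0\subset\dots\subset E_r$ be finite dimensional real vector spaces, and let $Q_0,\dots,Q_r$ be quadratic forms on $E_r$. Assume that $Q_0$ is positive definite on $E_0$, and that for $j\geq1$ the restriction of $Q_j$ to $E_j$ is positive semidefinite with kernel $E_{j-1}$. Then for suitable $t_j>0$ the form $Q_0+\sum_{j\geq1}t_jQ_j$ is positive definite on $E_r$. It agrees with $Q_0$ on $E_0$.
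\end{lemma}

\begin{proof}
Suppose that $Q=Q_0+\dots+t_{j-1}Q_{j-1}$ is positive definite on $E_{j-1}$. The part of the unit sphere of $E_j$ on which $Q\leq0$ is compact and misses $E_{j-1}$. So $Q_j$ is bounded away from zero there, and $Q+t_jQ_j$ is positive definite on $E_j$ for large $t_j$.
\end{proof}

\begin{corollary}\label{extend}
A linear functional on $\cP_{2n}$ which is strictly positive on the squares of nonzero elements of $\cP_n$ extends to a faithful positive functional on $\cP$.
\end{corollary}

\begin{proof}
Extend it arbitrarily to $\cP_{2n+2}$. Add a large multiple of the functional which integrates the homogeneous part of degree $2n+2$ over the unit circle. By Lemma \ref{lex} the hypothesis now holds for $n+1$, and we iterate.
\end{proof}

\begin{proposition}[\cite{BCJ,Sch}]\label{nonmoment}
There exist a polynomial $p_0\in\cP$, nonnegative on $\R^2$, and $L\in\Pos$ with $L(p_0)<0$.
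\end{proposition}

\begin{remark}\label{nocommute}
If $L$ is faithful and $L(p_0)<0$, then $x$ and $y$ have no strongly commuting self-adjoint extensions in $H_L$. Otherwise their joint spectral measure in the vector $1$ would represent $L$.
\end{remark}

\subsection{Operators on Fock space}

Let $\Gamma(\fH)$ be the symmetric Fock space over a Hilbert space $\fH$, with vacuum $\Omega$ and exponential vectors $\Exp(k)$, so that $\langle\Exp(k),\Exp(k')\rangle=e^{\langle k,k'\rangle}$. We write $a^*$, $a$ and $d\Gamma$ for creation, annihilation and differential second quantization. For a subspace $\cK\subset\fH$, let $\Gamma_0(\cK)$ be the span of $\Omega$ and of all symmetric products of vectors from $\cK$.

We use the following two facts about a self-adjoint operator $A$. A dense subspace of $D(A)$ which is invariant under all $e^{itA}$ is a core for $A$, see \cite[Theorem VIII.11]{RS}. If it is contained in $D^\infty(A)=\bigcap_nD(A^n)$, then it is a core for every power of $A$, see \cite{Po}. The unitary groups in the next proposition are standard, see \cite{Pa}.

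\begin{proposition}\label{fock}
Let $T$ be self-adjoint in $\fH$ and $\zeta\in D^\infty(T)$. Then
$$\Phi=d\Gamma(T)+a^*(\zeta)+a(\zeta)$$
is essentially self-adjoint on $\Gamma_0(D^\infty(T))$. Denote its closure by $\Phi(T,\zeta)$.
\begin{enumerate}
\item If $\cK\subset D^\infty(T)$ is a core for every power of $T$, then $\Gamma_0(\cK)$ is a core for every power of $\Phi(T,\zeta)$.
\item For $k\in\fH$, the vector $e^{it\Phi(T,\zeta)}\Exp(k)$ is a nonzero multiple of $\Exp(k(t))$, where
$$k(t)=e^{itT}k+i\int_0^te^{isT}\zeta\,ds.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE$ be the span of the vectors $a^*(k_1)\cdots a^*(k_n)\Exp(k)$ with $k,k_j\in D^\infty(T)$, and let $\cE_0$ be the span of those with $n=0$. Then $\Phi$ is symmetric on $\cE$, maps $\cE$ to itself, and satisfies
\begin{equation}\label{onexp}
\Phi\Exp(k)=\big(\langle\zeta,k\rangle+a^*(\zeta+Tk)\big)\Exp(k).
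\end{equation}
Since $k'(t)=i(Tk(t)+\zeta)$, the curve
$$\Psi(t)=\exp\Big(i\int_0^t\langle\zeta,k(s)\rangle\,ds\Big)\Exp(k(t))$$
solves $\Psi'=i\Phi\Psi$. Inner products of two such curves are therefore constant. We obtain a strongly continuous unitary group $e^{itA}$ which preserves $\cE_0$, with $A=\Phi$ on $\cE_0$. So $\cE_0$ is a core for $A$, and the symmetric operator $\Phi|_{\cE}$ is a restriction of $A$. Hence $\cE\subset D^\infty(A)$, and $\cE_0$ is a core for every $A^r$.

In the graph norm of $A^r$, the vector $\Exp(k)$ is the limit of the partial sums of its series. Each $k^{\otimes n}$ depends continuously on $k$, if $k$ is measured in the graph norm of $T^r$. This proves the first assertion and (1). Statement (2) extends from $D^\infty(T)$ to $\fH$ by continuity.
\end{proof}

\begin{proposition}\label{fockcomm}
Let $\Phi_j=\Phi(T_j,\zeta_j)$ for $j=1,2$.
\begin{enumerate}
\item If $\Phi_1$ and $\Phi_2$ commute strongly, then so do $T_1$ and $T_2$.
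\item Assume that $T_1,T_2$ commute strongly, that $\zeta_1,\zeta_2$ are smooth vectors for both, that $T_1\zeta_2=T_2\zeta_1$, and that $\langle\zeta_1,\zeta_2\rangle$ is real. Then $\Phi_1$ and $\Phi_2$ commute strongly.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Proportional exponential vectors are equal. So the two affine flows in Proposition \ref{fock}(2) commute, and hence their linear parts commute.

(2) Let $\cE'$ be the span of the $\Exp(k)$ with $k\in D^\infty(T_1)\cap D^\infty(T_2)$. It is invariant under both unitary groups, so it is a core for $\Phi_2$. By (\ref{onexp}), the difference
$$\langle\Phi_1\Exp(k),\Phi_2\Exp(k')\rangle-\langle\Phi_2\Exp(k),\Phi_1\Exp(k')\rangle$$
equals $e^{\langle k,k'\rangle}$ times
$$\langle\zeta_1+T_1k,\zeta_2+T_2k'\rangle-\langle\zeta_2+T_2k,\zeta_1+T_1k'\rangle,$$
which vanishes by assumption. For $\Psi\in\cE'$ the curve $\Phi_2e^{it\Phi_1}\Psi$ is continuous, again by (\ref{onexp}). Thus $\langle e^{it\Phi_1}\Psi,\Phi_2e^{it\Phi_1}\Psi'\rangle$ is differentiable with derivative zero, for all $\Psi,\Psi'\in\cE'$. It follows that $e^{-it\Phi_1}\Phi_2e^{it\Phi_1}=\Phi_2$.
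\end{proof}

\subsection{Vertex operators}\label{vertex}

The material in this subsection is known; see \cite{Re,AGT} and the references there. We give the construction because we need it uniformly in all charge sectors.

For $z,z'$ in the closed upper half-plane put $[z',z]=-i(z-\overline{z'})$. Its real part is nonnegative, and all powers below are principal powers. A \emph{configuration} is a finite sum $c=\sum_ja_j\delta_{z_j}$ with $a_j\in\R$ and $\operatorname{Im}z_j>0$. Its \emph{charge} is $q(c)=\sum_ja_j$. For two configurations set
$$w(c',c)=\prod_{l,j}[z'_l,z_j]^{-a'_la_j}.$$
With $\rho(z)=(1-iz)/\sqrt2$ and $\omega(z)=(1+iz)/(1-iz)$ we have
$$[z',z]=\overline{\rho(z')}\,\rho(z)\big(1-\overline{\omega(z')}\,\omega(z)\big).$$
Consequently the vectors
$$e(c)=\prod_j\rho(z_j)^{-q(c)a_j}\cdot\Exp\Big(\Big(\sum_ja_j\,\omega(z_j)^n/\sqrt n\Big)_{n\geq1}\Big)$$
in $\cF=\Gamma(\ell^2)$ satisfy $\langle e(c'),e(c)\rangle=w(c',c)$ whenever $q(c')=q(c)$. For a fixed charge, the arguments of $\Exp$ form a real affine subspace whose directions span a dense complex subspace of $\ell^2$. By analyticity, the $e(c)$ of any fixed charge are total in $\cF$.

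For $a\in\R$, $g\in\cS(\R)$ and $q(c)=q$ define
\begin{equation}\label{defY}
Y_a^q(g)e(c)=\lim_{\varepsilon\downarrow0}\int g(u)\prod_j[u,z_j]^{aa_j}\,e(c+a\delta_{u+i\varepsilon})\,du.
\end{equation}
We omit $q$ if it is clear from the context. Given $c$ and $c'$, write
$$G_a(u)=\prod_j[u,z_j]^{aa_j}\prod_l[z'_l,u]^{-aa'_l}.$$
This is a smooth function, all of whose derivatives are polynomially bounded. If $q(c')=q(c)+a$, respectively $q(c')=q(c)+a+b$, then
\begin{align}
\langle e(c'),Y_a(g)e(c)\rangle&=w(c',c)\int g(u)G_a(u)\,du,\label{one}\\
\langle Y_{-a}(\bar f)e(c'),Y_b(g)e(c)\rangle&=w(c',c)\iint(fG_a)(u)\,(gG_b)(u')\,\Delta_{ab}(u-u')\,du\,du',\label{two}
\end{align}
where $\Delta_\alpha(u)=\lim_{\varepsilon\downarrow0}(\varepsilon+iu)^\alpha$ in $\cS'(\R)$. The same computation, with two independent regularization parameters, shows that the limit in (\ref{defY}) exists in norm. By (\ref{one}), $Y_a(g)$ is a well defined linear operator with formal adjoint $Y_{-a}(\bar g)$.

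The proof of the next bound follows \cite{Re}.

\begin{lemma}\label{bounded}
For $|a|\leq1$ and all $q$ we have $\|Y_a^q(g)\|\leq\sqrt{2\pi}\,\|(1+|u|)g\|_2$.
\end{lemma}

\begin{proof}
Let $b=\sqrt{1-a^2}$. On vectors $e(c_1)\otimes e(c_2)$ of charges $(q,0)$, define $\psi_\pm(g)$ as in (\ref{defY}), by integrating $g$ against the tensor product of the integrands for $\pm a$ and $\pm b$. Formula (\ref{two}) holds with the product of the two functions $G$, and the singular factor has exponent $-a^2-b^2=-1$. Since $\Delta_{-1}(u)+\Delta_{-1}(-u)=2\pi\delta(u)$ and $G_aG_{-a}=1$, we get
$$\|\psi_+(g)\Psi\|^2+\|\psi_-(\bar g)\Psi\|^2=2\pi\|g\|_2^2\,\|\Psi\|^2.$$
Now take the matrix element of $\psi_+(g)$ in the second tensor factor, between the vectors $e(b\delta_i)$ and $e(0)$. Both have norm at most one. By (\ref{one}) the result is $Y_a^q((1-iu)^{-b^2}g)$, and the claim follows.
\end{proof}

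If $c$ has charge zero, then $e(c+q\delta_i)$ is a nonzero multiple of $e(c)$, with a factor continuous in $q$. So (\ref{one}) shows that $Y_a^q(g)$ is weakly continuous in $(a,q)\in[-1,1]\times\R$.

An affine map $\gamma(z)=\lambda z+t$ with $\lambda>0$ acts unitarily on $\cF$ by $U^q(\gamma)e(c)=\lambda^{q^2/2}e(\gamma c)$, where $q(c)=q$. From (\ref{defY}) we read off
\begin{equation}\label{cov}
U^{q+a}(\gamma)\,Y_a^q(g)\,U^q(\gamma)^*=\lambda^{a^2/2-1}\,Y_a^q(g\circ\gamma^{-1}).
\end{equation}
The matrix coefficients $w(c',c+t)$ of the translations are bounded and holomorphic for $\operatorname{Im}t\geq0$, and of order $|t|^{-q^2}$ at infinity. So the translations have a nonnegative generator, and they tend weakly to zero at infinity if $q\neq0$.

\section{The main theorems}

\subsection{Approximation of positive functionals}

We want a polynomial $s$ which almost solves $(1+x^{2k})s=p$. We first adjoin $s$ as a new vector, and then replace that vector by a polynomial of high degree.

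\begin{lemma}\label{adjoin}
Let $L\in\Pos$ be faithful, $h=1+x^{2k}$, $p\in\cP_n$ with $n\geq2k$, and $\varepsilon>0$. There are linear functionals $\lambda,\mu$ on $\cP_{2n}$ such that
$$Q(b,c)=L(b^2)+2\lambda(bc)+\mu(c^2)$$
is positive definite on $\cP_n\oplus\cP_n$ and $Q(p,-h)<\varepsilon$.
\end{lemma}

\begin{proof}
Equip $\cP_{2n}$ with the inner product $L(gg')$, and let $X$ be the compression of multiplication by $x$ to this space. Put $\psi=h(X)^{-1}p$, and for $g\in\cP_{2n}$ and $\delta>0$ set
$$\lambda(g)=\langle g,\psi\rangle,\qquad \mu_0(g)=\langle g(X,0)\psi,\psi\rangle+\delta\int_0^1g(t,0)\,dt.$$
Let $Q_0$ be the form belonging to $L,\lambda,\mu_0$, and let
$$E_j=\cP_n\oplus\{c\in\cP_n\mid\deg_yc\leq j\}.$$
For $(b,c)\in E_0$ we have $c(X)b=bc$, since the degree never exceeds $2n$. Hence
$$Q_0(b,c)=\|b+c(X)\psi\|^2+\delta\int_0^1c(t)^2\,dt.$$
This is positive definite on $E_0$, and $Q_0(p,-h)<\varepsilon$ for small $\delta$.

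For $1\leq j\leq n$, let $\mu_j(g)$ be the integral over $x\in[0,1]$ of the coefficient of $y^{2j}$ in $g$. The form $Q_j(b,c)=\mu_j(c^2)$ is positive semidefinite on $E_j$ with kernel $E_{j-1}$. By Lemma \ref{lex} we can take $\mu=\mu_0+\sum_jt_j\mu_j$.
\end{proof}

The next proof rests on a homogeneous ideal which cannot be seen in low degrees. Ideals of this kind are used in \cite{NT} to approximate positive traces on free algebras.

\begin{proposition}\label{substitute}
Let $L,\lambda,\mu$ be linear functionals on $\cP_{2n}$ whose form $Q$, defined as above, is positive definite on $\cP_n\oplus\cP_n$. Then there are $s\in\cP$ and a faithful $L'\in\Pos$ such that
$$L'\big((b+sc)^2\big)=Q(b,c)\qquad\text{for all }b,c\in\cP_n.$$
\end{proposition}

\begin{proof}
Let $r=2n+1$ and $s=\prod_{l=1}^r(y-lx)$. The spaces $\cP_{2n}$, $s\cP_{2n}$ and $s^2\cP_{2n}$ occupy disjoint ranges of degrees. So there is a functional $L_0$ on $\cP_{2(n+r)}$ with
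$$L_0(g+sg'+s^2g'')=L(g)+\lambda(g')+\mu(g'')\qquad(g,g',g''\in\cP_{2n}).$$
For $0\leq j\leq r$ let
$$E_j=\{g\in\cP_{n+r}\mid\deg_tg(t,lt)\leq n+j\text{ for }l=1,\dots,r\}.$$
Then $E_r=\cP_{n+r}$. A polynomial lies in $E_0$ if and only if its homogeneous parts of degree greater than $n$ vanish on all $r$ lines, that is, are divisible by $s$. Thus $E_0=\cP_n+s\cP_n$, and $g\mapsto L_0(g^2)$ restricts to $Q$ on $E_0$.

For $j\geq1$, let $L_j(g)$ be the sum over $l$ of the coefficients of $t^{2(n+j)}$ in $g(t,lt)$. The form $g\mapsto L_j(g^2)$ is positive semidefinite on $E_j$ with kernel $E_{j-1}$. Apply Lemma \ref{lex}, and extend $L_0+\sum_jt_jL_j$ by Corollary \ref{extend}.
\end{proof}

\begin{theorem}\label{generic}
There is a dense $G_\delta$-subset of $\Pos$, consisting of faithful functionals $L$, for which all operators $x^k$ and $y^k$, $k\geq1$, are essentially self-adjoint on $\C[x,y]\subset H_L$.
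\end{theorem}

\begin{proof}
The faithful functionals form a $G_\delta$-set. It is dense, since we can add a small multiple of a Gaussian integral. Fix $k\geq1$, a monomial $p$ and a rational $\varepsilon>0$. The set
$$\big\{L\in\Pos\mid L\big((p-(1+x^{2k})s)^2\big)<\varepsilon\text{ for some }s\in\cP\big\}$$
is open. Given a faithful $L$ and a large $n$, Lemma \ref{adjoin} and Proposition \ref{substitute} produce an element of this set which agrees with $L$ on $\cP_{2n}$. So the set is dense. The same holds with $y$ in place of $x$.

By Baire's theorem the intersection of all these sets is a dense $G_\delta$. For $L$ in the intersection, $(1+x^{2k})\C[x,y]$ is dense in $H_L$. This space is contained in $(x^k\pm i)\C[x,y]$, so $x^k$ is essentially self-adjoint, and likewise $y^k$.
\end{proof}

\begin{corollary}\label{cyclic}
There is a faithful $L\in\Pos$ such that all powers of $x$ and of $y$ are essentially self-adjoint on $\C[x,y]\subset H_L$, and the closures of $x$ and $y$ do not commute strongly.
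\end{corollary}

\begin{proof}
The set $\{L\in\Pos\mid L(p_0)<0\}$ is open, and nonempty by Proposition \ref{nonmoment}. Now use Theorem \ref{generic} and Remark \ref{nocommute}.
\end{proof}

\subsection{Local pairs}

We use light cone coordinates $(u,v)$ on Minkowski space. The connected Poincar\'e group consists of the maps $(u,v)\mapsto(\lambda u+t,\lambda^{-1}v+t')$ with $\lambda>0$. Two points are spacelike separated if $(u-u')(v-v')<0$. We write $f\perp g$ if $f,g\in C_c^\infty(\R^2)$ have spacelike separated supports. By continuity, locality only has to be checked for such pairs.

\begin{definition}
Let $U$ be a strongly continuous unitary positive energy representation of the connected Poincar\'e group on a Hilbert space $K$. A \emph{local pair} consists of norm continuous, covariant linear maps $V\colon\cS(\R^2)\to B(K)$ and $\eta\colon\cS(\R^2)\to K$ with $V(f)^*=V(\bar f)$, such that:
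\begin{enumerate}
\item[(P1)] $U(\xi)\to0$ weakly as the translation $\xi$ tends to infinity along the spatial axis.
\item[(P2)] If $f\perp g$, then
$$[V(f),V(g)]=0,\quad V(f)\eta(g)=V(g)\eta(f),\quad\langle\eta(\bar f),\eta(g)\rangle=\langle\eta(\bar g),\eta(f)\rangle.$$
\item[(P3)] The vectors $V(f_1)\cdots V(f_n)\eta(f)$, $n\geq0$, are total in $K$, and the common kernel of the operators $V(f)$ is zero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pair}
There is a local pair such that $V(f)V(g)\neq0$ for all nonnegative nonzero $f\perp g$.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded} and the kernel theorem, $\cY_a^q(g\otimes g')=Y_a^q(g)\otimes Y_a^q(g')$ extends to a continuous map from $\cS(\R^2)$ to $B(\cF\otimes\cF)$, uniformly in $|a|\leq1$ and $q\in\R$. It is Poincar\'e covariant for $U^q\otimes U^q$, because the two powers of $\lambda$ in (\ref{cov}) cancel. At spacelike separated points we have
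$$\Delta_{ab}(u-u')\Delta_{ab}(v-v')=|(u-u')(v-v')|^{ab},$$
which is symmetric in the two points. So (\ref{two}) gives
\begin{equation}\label{loc}
\cY_a^{q+b}(f)\,\cY_b^q(g)=\cY_b^{q+a}(g)\,\cY_a^q(f)\qquad(f\perp g).
\end{equation}
Let $e_q=e(q\delta_i)\otimes e(q\delta_i)$. On $L^2(\R;\cF\otimes\cF)$ put $U=\int^\oplus U^q\otimes U^q\,dq$ and
$$(V(f)\Psi)(q)=\int_{-1}^1\cY_a^{q-a}(f)\Psi(q-a)\,da,\qquad\tilde\eta(f)(q)=1_{[-1,1]}(q)\,\cY_q^0(f)e_0.$$
These maps are continuous and covariant, and $V(f)^*=V(\bar f)$. Positivity of the energy and (P1) follow from the end of Section \ref{vertex} and dominated convergence. The first two identities in (P2) follow by integrating (\ref{loc}).

Let $K_1$ be the closed span of the vectors $V(f_1)\cdots V(f_n)\tilde\eta(f)$. Let $K$ be the orthogonal complement, in $K_1$, of the common kernel of the $V(f)$. Then $K$ reduces $U$ and $V$. We restrict both to $K$, and let $\eta(f)$ be the projection of $\tilde\eta(f)$ to $K$. Now (P3) holds, and $V(f)\eta(g)=V(f)\tilde\eta(g)$.

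The third identity in (P2) is automatic. Indeed, $\langle\eta(\bar f),\eta(g)\rangle$ is given by a tempered distribution in the difference variable $(u,v)$. By positivity of the energy, it is the boundary value of a holomorphic function on a product of two half-planes. By boost invariance, this is a holomorphic function of $uv\in\C\setminus[0,\infty)$. Hence the distribution is even in the region $uv<0$.

Finally let $f\perp g$ be nonnegative and nonzero. By (\ref{two}), the function
$$q\mapsto\langle e_q,(V(f)\tilde\eta(g))(q)\rangle$$
is continuous, and its value at $q=0$ is
$$\int_{-1}^1\iint f(u,v)\,g(u',v')\,|(u-u')(v-v')|^{-a^2}\,du\,dv\,du'\,dv'\,da>0.$$
So $V(g)\eta(f)=V(f)\eta(g)\neq0$. Since $V(g)$ is self-adjoint, we conclude that $V(g)V(f)\eta(g)=V(g)^2\eta(f)\neq0$.
\end{proof}

\subsection{Second quantization of a local pair}\label{second}

Fix a local pair and a faithful positive functional $L$ on $\R[x_1,\dots,x_d]$. We will only need $d=1,2$. Let $\tau$ be the coordinate function on $[0,1]$, and set
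$$\fH=K\otimes L^2[0,1]\otimes H_L,\qquad\cM=L^\infty[0,1]\otimes_{\rm alg}\C[x_1,\dots,x_d].$$
We regard elements of $\cM$ both as vectors in $L^2[0,1]\otimes H_L$ and as multiplication operators. Let $\cK_r\subset\fH$ be the closed subspace of polynomial degree at most $r$. Let $F_r\subset\Gamma(\cK_r)$ be the closed subspace of vectors with at most $r$ particles. Put $\cK=\bigcup_r\cK_r$ and $F=\bigcup_rF_r$. An operator on $F$ is \emph{regular} if it maps each $F_r$ boundedly into some $F_{r'}$.

The triples $Z=(B,\kappa,\kappa')\in B(K)\oplus K\oplus\overline K$ form a Banach $*$-algebra, with
$$Z_1Z_2=(B_1B_2,\,B_1\kappa_2,\,B_2^*\kappa_1'),\qquad Z^*=(B^*,\kappa',\kappa).$$
We call $B$ the \emph{operator part} of $Z$. For $m\in\cM$ we define the regular operator
$$\Lambda(Z,m)=d\Gamma(B\otimes m)+a^*(\kappa\otimes m)+a(\kappa'\otimes\bar m).$$
The canonical commutation relations give
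\begin{equation}\label{comm}
\begin{split}
[\Lambda(Z_1,m_1),\Lambda(Z_2,m_2)]={}&\Lambda([Z_1,Z_2],m_1m_2)\\
&+\big(\langle\kappa_1',\kappa_2\rangle-\langle\kappa_2',\kappa_1\rangle\big)\langle1,m_1m_2\rangle.
\end{split}
\end{equation}
Our fields are
$$\phi_m(f)=\Lambda(Z(f),m),\qquad Z(f)=(V(f),\eta(f),\eta(\bar f)),\qquad m\in\{1,\tau,x_1,\dots,x_d\}.$$
Let $D\subset F$ be the space they generate from $\Omega$.

\begin{theorem}\label{density}
With the representation $\Gamma(U\otimes1\otimes1)$, the fields $\phi_m$ form a Wightman theory on $\Gamma(\fH)$. For every regular operator $A$, the graph of $A|_D$ is dense in the graph of $A$.
\end{theorem}

\begin{proof}
Temperedness, hermiticity, covariance and the spectrum condition are immediate. Locality follows from (\ref{comm}) and (P2). By (P1), the spatial translations converge weakly to the projection onto $\C\Omega$, so the vacuum is unique.

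Let $D^-$ be the smallest subspace of $F$ which contains $D$ and has closed intersection with every $F_r$. We will show that $D^-=F$. This suffices. Indeed, the vectors $\Psi\in F$ for which $(\Psi,A\Psi)$ lies in the closure of the graph of $A|_D$ form such a subspace, and the case $A=0$ gives the density of $D$.

Let $\cL$ be the algebra of regular operators which preserve $D^-$. The preimage of $D^-$ under a regular operator has closed intersection with every $F_r$. So $\cL$ contains all smeared fields. Moreover, a regular operator $A$ lies in $\cL$ if there is a net $A_i\in\cL$ such that, for each $\Psi\in F$, the vectors $A_i\Psi$ stay in one $F_r$ and converge to $A\Psi$. Put
$$\cA=\{Z\mid\Lambda(Z,m)\in\cL\text{ for all }m\in\cM\}.$$
This is a closed subspace, and it is stable under every $\ad Z(f)$, by (\ref{comm}). From now on all test functions have compact support.

\emph{Step 1. For real $f,g$ we have $[Z(f),[Z(f),Z(g)]]\in\cA$.}
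Let $\delta=i\ad Z(f)$. By (\ref{comm}), $\Lambda(\delta^nZ(g),m)\in\cL$ for every monomial $m$ in $\tau,x_1,\dots,x_d$ of degree at most $n$; here the field $\phi_1$ supplies the missing factors.

The group $e^{t\delta}$ acts on operator parts by conjugation with $e^{itV(f)}$. On the invariant subspace of triples $(0,\kappa,\kappa')$ it acts by applying $e^{itV(f)}$ to both vectors. Both actions are isometric, so $\|e^{t\delta}\|=O(1+|t|)$ by Duhamel's formula. Suppose that a continuous linear functional $\ell$ vanishes on $\delta^nZ(g)$ for all $n\geq N$. Then $\ell(e^{t\delta}Z(g))$ is a polynomial in $t$ of at most linear growth, so $\ell(\delta^2Z(g))=0$. By the Hahn--Banach theorem, $\delta^2Z(g)$ lies in the closed span of $\{\delta^nZ(g)\mid n\geq N\}$, for every $N$.

Thus $\Lambda(\delta^2Z(g),m)\in\cL$ for all polynomials $m$. Every element of $L^\infty[0,1]$ is an almost everywhere limit of a uniformly bounded sequence of polynomials in $\tau$. So the same holds for all $m\in\cM$.

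\emph{Step 2. $\cA$ is an algebra.}
This is an instance of the quantum It\^o formula \cite{HP}, and we give the short argument. Divide $[0,1]$ into intervals $I_1,\dots,I_N$ of equal length. For $Z_1,Z_2\in\cA$, Wick ordering gives
$$\sum_{j=1}^N\Lambda(Z_1,m1_{I_j})\Lambda(Z_2,1_{I_j})=\Lambda(Z_1Z_2,m)+\langle\kappa_1',\kappa_2\rangle\langle1,m\rangle+R_N.$$
Here $R_N$ is a sum of nine Wick ordered terms. Their kernels have the form $\sum_jS_j\otimes S_j'$, where each of $S_j,S_j'$ is an operator, a vector or a covector, supported over $I_j$. We restrict them to $\cK_r$. The operators are then uniformly bounded, and the vectors and covectors have norm $O(N^{-1/2})$.

If both factors are operators, the kernel is a fixed bounded operator times the indicator function of $\bigcup_jI_j\times I_j$. It tends to zero strongly. If both are vectors, or both are covectors, the kernel is a sum of $N$ orthogonal terms of norm $O(N^{-1})$. In the remaining cases the summands have norm $O(N^{-1/2})$, and they have orthogonal initial spaces and orthogonal ranges. Hence $R_N\Psi\to0$ for all $\Psi\in F$, and $Z_1Z_2\in\cA$.

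\emph{Step 3. $(1,0,0)\in\cA$.}
Take the smallest subspace which contains the elements from Step 1 and is stable under all $\ad Z(f)$. Let $\cJ$ be the algebra it generates. Then $\cJ$ is a $*$-algebra, it is stable under all $\ad Z(f)$, and its closure lies in $\cA$. It is also stable under the translations
$$Z\mapsto Z_\xi=(B_\xi,U(\xi)\kappa,U(\xi)\kappa'),\qquad B_\xi=U(\xi)BU(\xi)^*.$$

Let $Z=(B,\kappa,\kappa')$ be any polynomial without constant term in the $Z(f)$. Its orbit under translations is norm continuous. If $W$ is a product of operators $V(g_j)$, then (P2) gives
$$B_\xi W\eta(g)=WV(g)U(\xi)\kappa$$
for large $\xi$ on the spatial axis. By (P1) and (P3) it follows that $B_\xi\to0$ weakly along this axis.

Let $\nu$ be a future timelike vector, so that $U(t\nu)=e^{itP}$ with $P\geq0$. Let $\chi\in\cS(\R)$ be such that $\hat\chi(p)=\int\chi(t)e^{itp}\,dt$ has compact support in $(-\infty,0)$. Put $Z^{\nu,\chi}=\int\chi(t)Z_{t\nu}\,dt$, with operator part $B^{\nu,\chi}$. We will use the following observation twice.

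\begin{quote}
$(*)$ Let $\mathcal B$ be a set of operator parts of such polynomials, stable under adjoints and translations. If $\psi\in K$ satisfies $B^{\nu,\chi}\psi=0$ for all $B\in\mathcal B$ and all $\nu,\chi$, then $\langle\psi,B\psi\rangle=0$ for all $B\in\mathcal B$.
\end{quote}

To see this, apply the assumption to $B$ and to $B^*$. It shows that the Fourier transform of the bounded function $t\mapsto\langle\psi,B_{t\nu}\psi\rangle$ is supported at zero, so the function is constant. This holds for all translates of $B$ and all $\nu$. Hence $\langle\psi,B_\xi\psi\rangle$ does not depend on $\xi$, and it tends to zero along the spatial axis.

For $Z\in\cJ$, the second entry of $Z^{\nu,\chi}$ is $\hat\chi(P)\kappa=0$. Therefore
$$(Z^{\nu,\chi})^*Z^{\nu,\chi}=\big((B^{\nu,\chi})^*B^{\nu,\chi},0,0\big)\in\cA.$$
The algebra $\{B\mid(B,0,0)\in\cA\}$ is closed under bounded strong limits. By Kaplansky's density theorem it contains $1$, provided that the common kernel of all these $B^{\nu,\chi}$ is zero. By $(*)$, applied to the operator parts $B^*B$ of the elements $Z^*Z$, this kernel is contained in
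$$K_0=\{\psi\in K\mid B\psi=0\text{ for all operator parts }B\text{ of elements of }\cJ\}.$$

The space $K_0$ reduces the translations and all $V(f)$. On it we have $[V(f),[V(f),V(g)]]=0$ for real $f,g$. So $e^{itV(f)}V(g)e^{-itV(f)}$ is bounded and affine in $t$ on $K_0$, which forces $[V(f),V(g)]=0$ there. In particular $C=V(f)^{\nu,\chi}|_{K_0}$ is normal. On the other hand, $C$ lowers the spectrum of $P$ by at least a fixed positive amount. So each vector of bounded energy is annihilated by a power of $C$, and hence, by normality, by $C$. Thus $C=0$. Now $(*)$ gives $V(f)|_{K_0}=0$ for all $f$, and $K_0=0$ by (P3).

\emph{Step 4. $D^-=F$.}
By Step 3, $\cL$ contains $d\Gamma(1\otimes m)$ for every $m\in\cM$. In particular it contains the number operator $\mathcal N$, and hence
$$a^*(\eta(f)\otimes1)=\tfrac12\big(\ad\mathcal N+(\ad\mathcal N)^2\big)\phi_1(f).$$
Taking commutators with the $\phi_1(f_j)$, and then with $d\Gamma(1\otimes m)$, we find
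$$a^*\big(V(f_1)\cdots V(f_n)\eta(f)\otimes m\big)\in\cL.$$
By (P3) and continuity, $a^*(\zeta)\in\cL$ for all $\zeta\in\cK$. So $D^-$ contains $\Gamma_0(\cK)$, whose intersection with $F_r$ is dense in $F_r$.
\end{proof}

\section{Strong locality and local nets}

We now fix the local pair from Proposition \ref{pair}, and translate properties of $L$ into properties of the theory from Theorem \ref{density}.

For $m\in\{1,\tau\}$, let $M$ be the bounded operator of multiplication by $m$ on $L^2[0,1]\otimes H_L$. For $m=x_j$, let $M=1\otimes X$, where $X$ is a self-adjoint extension of $x_j$ in $H_L$. In each case we call $M$ a \emph{realization} of $m$. For real $f$ we put
$$\Phi_M(f)=\Phi\big(V(f)\otimes M,\ \eta(f)\otimes m\big).$$
The space $\cK$ consists of smooth vectors for the self-adjoint operator $V(f)\otimes M$. So $\Phi_M(f)$ agrees with $\phi_m(f)$ on $\Gamma_0(\cK)$, and by regularity on $F$. It is thus a self-adjoint extension of $\phi_m(f)$.

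\begin{lemma}\label{transfer}
Let $M_1,M_2$ be realizations of $m_1,m_2$, and let $f\perp g$ be real. If $M_1$ and $M_2$ commute strongly, then so do $\Phi_{M_1}(f)$ and $\Phi_{M_2}(g)$. The converse holds if $f$ and $g$ are nonnegative and nonzero.
\end{lemma}

\begin{proof}
By the spectral theorem, we may assume that $V(f)$ and $V(g)$ are the multiplications by bounded real functions $\alpha$ and $\beta$ on a measure space. The groups generated by $T_1=V(f)\otimes M_1$ and $T_2=V(g)\otimes M_2$ then act pointwise as $e^{is\alpha M_1}$ and $e^{it\beta M_2}$.

If $M_1$ and $M_2$ commute strongly, then so do $T_1$ and $T_2$. The other hypotheses of Proposition \ref{fockcomm}(2) follow from (P2).

Conversely, assume that $\Phi_{M_1}(f)$ and $\Phi_{M_2}(g)$ commute strongly. By Proposition \ref{fockcomm}(1), at almost every point the unitaries $e^{is\alpha M_1}$ and $e^{it\beta M_2}$ commute for all rational $s,t$. By Proposition \ref{pair}, we have $\alpha\beta\neq0$ on a set of positive measure. So $M_1$ and $M_2$ commute strongly.
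\end{proof}

\begin{theorem}\label{nelson}
There is a Wightman theory on two-dimensional Minkowski space, with fields $\phi_1,\phi_\tau,\phi_x,\phi_y$, such that the following holds.
\begin{enumerate}
\item For each field $\phi$, each real $f\in\cS(\R^2)$ and each $n\geq1$, the operator $\phi(f)^n$ is essentially self-adjoint on $D$.
\item For each field $\phi$ and all real $f\perp g$, the closures of $\phi(f)$ and $\phi(g)$ commute strongly.
\item For all nonnegative nonzero $f\perp g$, the closures of $\phi_x(f)$ and $\phi_y(g)$ do not commute strongly.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L$ from Corollary \ref{cyclic}. Each $m\in\{1,\tau,x,y\}$ then has a unique realization $M$, and $L^2[0,1]\otimes_{\rm alg}\C[x,y]$ is a core for every power of $M$. The algebraic tensor product of cores is a core for the tensor product of two self-adjoint operators \cite[Theorem VIII.33]{RS}. So $\cK$ is a core for every power of $V(f)\otimes M$.

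By Proposition \ref{fock}(1), $\Gamma_0(\cK)$ is a core for $\Phi_M(f)^n$, and hence so is $F$. Since $\phi_m(f)^n$ is regular, Theorem \ref{density} shows that $D$ is a core as well. This proves (1), and it identifies the closure of $\phi_m(f)|_D$ with $\Phi_M(f)$. Now (2) and (3) follow from Lemma \ref{transfer}.
\end{proof}

Thus the closures of the smeared fields generate a covariant net of von Neumann algebras without any choices, and this net violates locality for every pair of nonempty spacelike separated open regions.

For the uniqueness problem one variable suffices. We say that a Wightman theory is \emph{affiliated} with a local net $\fA$ on its Hilbert space if, for each field $\phi$ and each real $f\in C_c^\infty(O)$, the operator $\phi(f)$ has a self-adjoint extension affiliated with $\fA(O)$.

\begin{theorem}\label{nonunique}
There is a Wightman theory on two-dimensional Minkowski space, with three fields, which is affiliated with each member of a family $(\fA_\theta)_{\theta\in S^1}$ of local nets. All these nets have the Hilbert space, the vacuum and the Poincar\'e representation of the theory. If $\theta\neq\theta'$ and $O,O'$ are nonempty spacelike separated open regions, then $\fA_\theta(O)$ and $\fA_{\theta'}(O')$ do not commute. In particular, no local net contains two members of the family.
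\end{theorem}

\begin{proof}
Let $L$ be an indeterminate moment functional on $\R[x]$, for example $L(x^n)=e^{n^2/2}$. Multiplication by $x$ then has deficiency indices $(1,1)$ in $H_L$, see \cite{Ak}. So its self-adjoint extensions form a family $(X_\theta)_{\theta\in S^1}$. Let $\fA_\theta(O)$ be generated by the unitaries $e^{it\Phi_M(f)}$, where $M\in\{1,\tau,1\otimes X_\theta\}$, $t\in\R$, and $f\in C_c^\infty(O)$ is real.

Isotony, covariance and affiliation are clear, and locality follows from Lemma \ref{transfer}. The cyclic subspace of $\Omega$ reduces all these $\Phi_M(f)$. It therefore contains the vectors which the fields generate from $\Omega$ with compactly supported test functions. These are dense by Theorem \ref{density}.

Suppose that $X_\theta$ and $X_{\theta'}$ commute strongly. Their difference then has a self-adjoint closure, which vanishes on the dense subspace $\C[x]$ and so is zero. Hence $X_\theta=X_{\theta'}$. For $\theta\neq\theta'$, the converse statement in Lemma \ref{transfer} now shows that $\fA_\theta(O)$ and $\fA_{\theta'}(O')$ do not commute.
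\end{proof}

\begin{remark}
Theorem \ref{nelson}(1) concerns each field separately. We make no claim about sums $\phi_x(f)+\phi_y(g)$ with unrelated test functions. It remains open whether strong locality follows if all real linear combinations of smeared fields are essentially self-adjoint. This includes the case of a single hermitian field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGT} M. S. Adamo, L. Giorgetti and Y. Tanimoto, \emph{Wightman fields for two-dimensional conformal field theories with pointed representation category}, arXiv:2301.12310.

\bibitem{Ak} N. I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BCJ} C. Berg, J. P. R. Christensen and C. U. Jensen, \emph{A remark on the multidimensional moment problem}, Math. Ann. \textbf{243} (1979), 163--169.

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, \emph{On the duality condition for a Hermitian scalar field}, J. Math. Phys. \textbf{16} (1975), 985--1007.

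\bibitem{BY75} H.-J. Borchers and J. Yngvason, \emph{On the algebra of field operators. The weak commutant and integral decompositions of states}, Comm. Math. Phys. \textbf{42} (1975), 231--252.

\bibitem{BY90} H.-J. Borchers and J. Yngvason, \emph{Positivity of Wightman functionals and the existence of local nets}, Comm. Math. Phys. \textbf{127} (1990), 607--615.

\bibitem{BY92} H.-J. Borchers and J. Yngvason, \emph{From quantum fields to local von Neumann algebras}, Rev. Math. Phys., Special Issue (1992), 15--47.

\bibitem{BZ} H.-J. Borchers and W. Zimmermann, \emph{On the self-adjointness of field operators}, Nuovo Cimento \textbf{31} (1964), 1047--1059.

\bibitem{Bu} D. Buchholz, \emph{On quantum fields that generate local algebras}, J. Math. Phys. \textbf{31} (1990), 1839--1846.

\bibitem{DF} W. Driessler and J. Fr\"ohlich, \emph{The reconstruction of local observable algebras from the Euclidean Green's functions of relativistic quantum field theory}, Ann. Inst. H. Poincar\'e A \textbf{27} (1977), 221--236.

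\bibitem{DSW} W. Driessler, S. J. Summers and E. H. Wichmann, \emph{On the connection between quantum fields and von Neumann algebras of local operators}, Comm. Math. Phys. \textbf{105} (1986), 49--84.

\bibitem{He} G. C. Hegerfeldt, \emph{Prime field decompositions and infinitely divisible states on Borchers' tensor algebra}, Comm. Math. Phys. \textbf{45} (1975), 137--151.

\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, \emph{Quantum Ito's formula and stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\bibitem{Ne} E. Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem{NT} T. Netzer and A. Thom, \emph{Tracial algebras and an embedding theorem}, J. Funct. Anal. \textbf{259} (2010).

\bibitem{Pa} K. R. Parthasarathy, \emph{An introduction to quantum stochastic calculus}, Birkh\"auser, Basel, 1992.

\bibitem{Po} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. \textbf{9} (1972), 87--120.

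\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, Academic Press, New York, 1980.

\bibitem{Re} K.-H. Rehren, \emph{Bounded Bose fields}, Lett. Math. Phys. \textbf{40} (1997), 299--306; arXiv:hep-th/9605156.

\bibitem{Sch} K. Schm\"udgen, \emph{An example of a positive polynomial which is not a sum of squares of polynomials. A positive, but not strongly positive functional}, Math. Nachr. \textbf{88} (1979), 385--390.

\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, spin and statistics, and all that}, Benjamin, New York, 1964.

\end{thebibliography}

\end{document}
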